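\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,textwidth=13.8cm,textheight=21.8cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
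\newcommand{\DD}{\mathrm D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Briot--Bouquet equations with a linear operator]
{Briot--Bouquet equations with an arbitrary constant-coefficient operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eremenko's conjecture, recently proved by Marques and by Eremenko, Ng and
Zhang, describes the meromorphic functions $f$ for which $f$ and $f^{(n)}$
are algebraically dependent. We solve the same problem for $f$ and $Lf$,
where $L$ is any linear differential operator of order $n\geq1$ with
constant coefficients. The function $f$ is then in the Weierstrass class,
or is an exponential polynomial, or belongs to one of two explicit families
of infinite order that occur only for $n=2$. For entire solutions, we show
that a parametrizing function satisfies a linear equation over
$\mathbb C(z)$ and that its differential Galois conjugates are entire. For
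solutions with poles, a dimension count controls the free Laurent
coefficient that appears in even order. This count also applies to
nonautonomous equations: if $L$ has rational coefficients and $n\neq2$,
every meromorphic solution of $P(z,f,Lf)=0$ with infinitely many poles
satisfies a first-order algebraic differential equation. An example shows
that the classification does not extend to relations between two operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Briot and Bouquet, a meromorphic function that is
algebraically related to its first derivative is elliptic, possibly
degenerate. Eremenko's conjecture, now a theorem \cite{Marques,ENZ}, says
that for the $n$th derivative the only further possibilities are the
solutions of $f^{(n)}=af+b$. Marques observed that this statement fails
for a general linear combination of derivatives, and left open what should
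replace it \cite[Section~8.2]{Marques}. We give the answer for every
constant-coefficient operator, with no condition on its order or its
characteristic roots. For solutions with infinitely many poles, we also
treat equations that depend on $z$.

\subsection{The classification and its two components}
Meromorphic functions are defined on all of $\C$, and $\DD=d/dz$. We write
$\W$ for the Weierstrass class, whose members are the elliptic functions
and the rational functions of $z$ or of one exponential $e^{az}$. An
\emph{exponential polynomial} is a finite sum $\sum q_j(z)e^{\lambda_jz}$
with $q_j\in\C[z]$; the $\lambda_j$ are its frequencies.

\begin{mainthm}[Classification]\label{thm:main}
Let $L=p(\DD)$, where $p\in\C[\zeta]$ is monic of degree $n\geq1$. Let $f$
be meromorphic, and suppose that $f$ and $Lf$ are algebraically dependent
over $\C$. Then one of the following holds.
\begin{enumerate}
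\item $f\in\W$.
\item $f$ is an exponential polynomial.
\item $L=\DD^2-(2m+1)\alpha\DD+\beta$ with $m\in\{1,2\}$ and
$\alpha\neq0$, and
\[
 f(z)=c+e^{m\alpha z}G(e^{\alpha z}),
\]
where $c\in\C$ and $G$ is a nonconstant elliptic function satisfying
$G''=\kappa G^{1+2/m}$ for some $\kappa\neq0$.
\end{enumerate}
In particular, $f$ is an exponential polynomial if it is entire, and
$f\in\W$ if it has a pole and $n\neq2$.
\end{mainthm}

All three alternatives occur for irreducible nonlinear equations, and the
case $L=\DD^n$ gives back Eremenko's conjecture; see
Section~\ref{sec:scope}. The proof has two independent components. The
first handles entire solutions.

\begin{mainthm}[Polynomial compositions]\label{thm:composition}
Let $p,R,S$ be complex polynomials, with $p$ and $R$ nonconstant. Every
entire solution $h$ of
\begin{equation}\label{eq:RS}
 p(\DD)R(h)=S(h)
\end{equation}
is an exponential polynomial.
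\end{mainthm}

The second handles poles, and does not require the equation to be
autonomous.

\begin{mainthm}[Reduction to first order]\label{thm:poles}
Let $k$ be $\C$ or $\C(z)$, and let $L\in k[\DD]$ have order $n\geq1$,
$n\neq2$. Let $f$ be a meromorphic function such that $f$ and $Lf$ are
algebraically dependent over $k$. Assume that $f$ has at least one pole if
$k=\C$, and infinitely many poles if $k=\C(z)$. Then $f$ and $f'$ are
algebraically dependent over $k$.
\end{mainthm}

\noindent\emph{Order two is a true exception.}
The solutions of the first Painlev\'e equation $f''=6f^2+z$ satisfy no
first-order algebraic equation over $\C(z)$ \cite{Nishioka}. For $k=\C$,
the exceptions are exactly the functions in Theorem~\ref{thm:main}(iii).

\subsection{Earlier work and the two obstacles}
We shall use the classical theorem \cite{BB} in the following form: a
meromorphic $f$ belongs to $\W$ if and only if $f$ and $f'$ are
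algebraically dependent over $\C$. Picard \cite{Picard} treated $L=\DD^2$.
For $L=\DD^n$, solutions with a pole were classified by Eremenko
\cite{Eremenko82} when $n$ is odd and by Eremenko, Liao and Ng \cite{ELN}
for all $n$. The entire solutions were determined independently by Marques
\cite{Marques} and by Eremenko, Ng and Zhang \cite{ENZ}.

The last two papers reduce the problem to \eqref{eq:RS} and cancel the
leading terms. This splits $R(h)$ into characteristic exponentials and a
smaller remainder. We borrow both steps. Their next step is a zero count
which uses that the roots of $\zeta^n-a$ are simple and lie on a circle,
and this is the first obstacle to a general $L$. We instead iterate the
splitting along one ray, until the error decays faster than a nonzero
entire function of the given type can. This yields a linear differential
equation for $h$ over $\C(z)$. Multiple characteristic roots may give that
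equation finite singular points. We prove that these are apparent, by
linearizing \eqref{eq:RS} along the differential Galois orbit of $h$.

For solutions with poles, the standard method \cite{Eremenko82,EremenkoKS}
deduces periodicity from the finiteness of the set of possible Laurent
series. With constant coefficients it applies when $n$ is odd. When $n$ is
even, one Laurent coefficient is free. For $L=\DD^n$ it is fixed in
\cite{ELN} by a first integral, and certain fourth-order equations with a
first integral are treated in \cite{CNWong,DK}. That integral is lost when
$L$ also contains derivatives of odd order. This is the second obstacle;
compare \cite[Remark~1]{CNWsurvey}. For $n=2$ it produces new solutions.
The functions in Theorem~\ref{thm:main}(iii) are known: they include the
travelling waves of Ablowitz and Zeppetella \cite{AZ}, and they appear in
the solution by Conte, Ng and Wu \cite{CNW} of $f''+bf'=S(f)$ for quadratic
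and cubic $S$. What is new is that no other equation $P(f,Lf)=0$, of any
order, produces further examples.

To overcome the second obstacle we keep the free coefficient $c$ as a
variable. Polynomials in a function and its first two derivatives, with
poles of order at most $\ell$, depend on about $\ell^3$ parameters.
Cancelling their poles for all $c$ takes only about $\ell^2$ conditions.
So the function satisfies a second-order equation. For $n>2$ the full
Laurent family cannot satisfy such an equation, and this restricts $c$.

\subsection{Growth and arithmetic consequences}
A conjecture of Hayman \cite{Hayman96} bounds the characteristic of a
meromorphic solution of an algebraic differential equation of order $n$ by
an $(n-1)$-fold iterated exponential. For our equations a much stronger
bound holds.

\begin{corollary}\label{cor:order}
Let $L\in\C(z)[\DD]$ have order $n\geq3$, and let $P$ be a nonzero
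polynomial. Every meromorphic solution of $P(z,f,Lf)=0$ has finite order.
\end{corollary}

Mahler \cite{Mahler} asked whether a transcendental meromorphic function
can satisfy an algebraic differential equation if its Laurent coefficients
at all algebraic points are algebraic. Marques \cite{Marques} excluded
relations between $f$ and $f^{(n)}$. We exclude those between $f$ and $Lf$.

\begin{corollary}\label{cor:mahler}
Let $f$ be a transcendental meromorphic function whose Laurent coefficients
at two distinct algebraic points are all algebraic. Then $f$ and $p(\DD)f$
are algebraically independent over $\C$ for every nonconstant
$p\in\C[\zeta]$.
\end{corollary}

\subsection{Related methods and organization}
Building a lower-order equation from Laurent series by linear algebra is
the subequation method of Musette and Conte \cite{MC}. Our dimension count
is a version of it with a free parameter. Expansions along rays are used
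for equations of Tumura--Clunie type by Y.~Zhang \cite{Zhang}.

Section~\ref{sec:growth} contains two preliminary estimates.
Theorems~\ref{thm:composition} and~\ref{thm:poles} are proved in
Sections~\ref{sec:composition} and~\ref{sec:poles}.
Section~\ref{sec:classification} treats order two and completes
Theorem~\ref{thm:main}, and Section~\ref{sec:corollaries} derives the
corollaries. The last two sections give examples and open questions.
Throughout, we write
\[
 [a]_n=a(a-1)\cdots(a-n+1).
\]

\section{Growth and inversion on half-strips}\label{sec:growth}

We use the standard notation of Nevanlinna theory \cite{Laine}. Let $f$ be
transcendental entire, with maximum modulus $M(r)$ and central index
$\nu(r)$, and choose $z_r$ with $|z_r|=r$ and $|f(z_r)|=M(r)$. By
Wiman--Valiron theory \cite{Hayman74},
\begin{equation}\label{eq:WV}
 \frac{f^{(j)}(z_r)}{f(z_r)}=(1+o(1))\Bigl(\frac{\nu(r)}{z_r}\Bigr)^j,
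 \qquad \nu(r)\leq(\log M(r))^2,
\end{equation}
for $j\leq n$, as $r\to\infty$ outside a set $E$ of finite logarithmic
measure.

\begin{lemma}[Growth]\label{lem:growth}
Let $k$ be $\C$ or $\C(z)$, and let $L\in k[\DD]$ be monic of order
$n\geq1$. If $f$ is transcendental entire and $f,Lf$ are algebraically
dependent over $k$, then $f$ has finite order. If $k=\C$, then $f$ is of
exponential type, and $Lf(z_r)/f(z_r)$ is bounded for large $r\notin E$.
\end{lemma}

\begin{proof}
Put $v_r=Lf(z_r)/f(z_r)$. By \eqref{eq:WV}, $|v_r|\leq M(r)^{o(1)}$ for
$r\notin E$. Write the relation as $\sum_{i\leq I}P_i(z,Lf/f)f^i=0$, with
polynomials $P_i$ and $P_I\neq0$. Division by $f^I$ gives
$P_I(z_r,v_r)\to0$. Hence $v_r=O(r^C)$ for some $C$, and $v_r=O(1)$ if
$k=\C$. Now \eqref{eq:WV} gives $\nu(r)=O(r^{C'})$, respectively
$\nu(r)=O(r)$, outside $E$. Since $\nu$ is monotone, these bounds hold for
all large $r$. They imply finite order and exponential type, respectively.
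\end{proof}

A \emph{half-strip} is a set $\{\re z>x_0,\ |\operatorname{Im}z|<1\}$.
Estimates on it refer to $x=\re z\to+\infty$, and $x_0$ may be increased
without mention. For a nonzero entire function $u$ of exponential type
$\tau(u)$, let $I_u(\theta)=\limsup r^{-1}\log|u(re^{i\theta})|$ be its
indicator. We recall from \cite[Chapter~5]{Boas} that $I_u$ is continuous,
that
\begin{equation}\label{eq:indicator}
 \max_\theta I_u(\theta)=\tau(u),\qquad
 \min_\theta I_u(\theta)\geq-\tau(u),
\end{equation}
and that $u=O(e^{(I_u(0)+\varepsilon)x})$ on half-strips for every
$\varepsilon>0$. A differential operator with polynomial coefficients does
not increase the type.

\begin{lemma}[Inversion]\label{lem:inverse}
Let $p\neq0$ be a polynomial and $\beta$ a real number. If $u$ is
holomorphic on a half-strip and $p(\DD)u=O(e^{\beta x})$, then for every
$\varepsilon>0$ there is $u_0\in\ker p(\DD)$ with
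$u=u_0+O(e^{(\beta+\varepsilon)x})$.
\end{lemma}

\begin{proof}
It suffices to find one solution of $p(\DD)v=g$ with the stated bound when
$g=O(e^{\beta x})$. By factoring $p$, we may take $p(\zeta)=\zeta-\lambda$.
If $\re\lambda>\beta$, use $v(z)=-\int_0^\infty e^{-\lambda s}g(z+s)\,ds$.
Otherwise use $v(z)=\int_{z_1}^ze^{\lambda(z-s)}g(s)\,ds$ with $z_1$ fixed,
which is $O(xe^{\beta x})$.
\end{proof}

\section{Entire solutions of the composition equation}
\label{sec:composition}

We prove Theorem~\ref{thm:composition}. We may assume that $h$ is
transcendental and that $p$ and $R$ are monic, of degrees $n$ and $d$. Put
$F=R(h)$. The functions $F$ and $p(\DD)F=S(h)$ are algebraically dependent.
By Lemma~\ref{lem:growth}, $F$ and hence $h$ are of exponential type, and
$\deg S\leq d$. Subtracting a multiple of $F$ from both sides changes only
the constant term of $p$, and brings the equation to the form
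\begin{equation}\label{eq:RQ}
 p(\DD)R(h)=Q(h),\qquad \deg Q<d.
\end{equation}
In particular,
\begin{equation}\label{eq:sublinear}
 |p(\DD)F|\leq C(1+|F|)^{1-1/d}.
\end{equation}

\subsection{A linear equation for $h$}

\begin{lemma}\label{lem:dominant}
After a rotation of the variable, there are a polynomial $q\neq0$, a number
$\lambda$ with $\sigma=\re\lambda>0$, and $\delta>0$ such that, on a
half-strip,
\[
 F(z)=q(z)e^{\lambda z}\bigl(1+O(e^{-\delta x})\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $\tau(F)=0$. Then $\nu(r)=o(r)$ for the central index of $F$.
If $p_j\zeta^j$ is the lowest term of $p$, then \eqref{eq:WV} gives
$|p(\DD)F(z_r)|\sim|p_j|(\nu(r)/r)^jM(r)$. This contradicts
\eqref{eq:sublinear}, because $M(r)$ outgrows every power of $r$.

Thus $I_F$ is positive on an interval. Rotate so that $\sigma=I_F(0)>0$ and
distinct roots of $p$ have distinct real parts; the form of \eqref{eq:RQ}
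is preserved. By \eqref{eq:sublinear} and Lemma~\ref{lem:inverse},
$F=F_0+O(e^{\sigma'x})$ with $F_0\in\ker p(\DD)$ and $\sigma'<\sigma$.
Since $I_F(0)=\sigma$, the frequency of $F_0$ with largest real part has
real part $\sigma$. Its term $q(z)e^{\lambda z}$ dominates the others.
\end{proof}

For $z_0\in\C$ put $t=z-z_0$. Let $\cN$ be the ring of finite sums of germs
$t^a(\log t)^ju(t)$, where $a\in\Q$, $j\geq0$, and $u$ is holomorphic at
$0$. It is closed under differentiation and integration. Call a nonzero
operator in $\C(z)[\DD]$ \emph{tame} if, at every $z_0\in\C$, it has a
fundamental system of solutions in $\cN$. A right factor of a tame operator
is tame.

Let $\cR$ be the set of holomorphic functions on half-strips that are
annihilated by a tame operator. If two operators over $\C(z)$ have solution
spaces $V_1$ and $V_2$, then $V_1+V_2$ and the span of $V_1V_2$ are again
solution spaces of operators over $\C(z)$ \cite[Chapter~2]{vdPS}. Hence
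$\cR$ is a ring. It contains all exponential polynomials. It is closed
under integration, since $\Lambda\DD$ is tame whenever $\Lambda$ is. By
variation of constants, $p(\DD)$ maps $\cR$ onto $\cR$.

\begin{proposition}\label{prop:tame}
The function $h$ is annihilated by a tame operator.
\end{proposition}

\begin{proof}
Let $w=q^{1/d}e^{\lambda z/d}$. Then $w,w^{-1}\in\cR$, and $F=w^d(1+\rho)$
with $\rho=O(e^{-\delta x})$. For large $|y|$, the roots of $R(T)=y$ are
$T=v\Theta(1/v)$, where $v^d=y$ and $\Theta$ is a fixed convergent power
series. The half-strip is connected, so for a suitable branch of $w$ this
formula gives $h$ with $v=w(1+\rho)^{1/d}$. Therefore
\begin{equation}\label{eq:series}
 h=w\,\Psi_1(w^{-1},\rho),\qquad Q(h)=w^{d-1}\Psi_2(w^{-1},\rho),
\end{equation}
where $\Psi_1,\Psi_2$ are holomorphic at the origin of $\C^2$.

We claim that for every $\beta>0$,
\begin{equation}\label{eq:approx}
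 \rho\in\cR+O(e^{-\beta x}).
\end{equation}
This holds for $\beta=\delta$. Suppose that $\rho=\rho_1+O(e^{-\beta x})$
with $\rho_1\in\cR$ and $\beta\geq\delta$. Both $w^{-1}$ and $\rho_1$ decay
exponentially. Replacing $\rho$ by $\rho_1$, and $\Psi_2$ by a Taylor
polynomial of high degree, we get, for every $\varepsilon>0$,
\[
 p(\DD)F\in\cR+O\bigl(e^{(\sigma-\sigma/d-\beta+\varepsilon)x}\bigr).
\]
Since $p(\DD)\cR=\cR$ and $\ker p(\DD)\subset\cR$, Lemma~\ref{lem:inverse}
gives the same statement for $F$, with $2\varepsilon$ in place of
$\varepsilon$. Divide by $w^d$ and take $\varepsilon=\sigma/(4d)$. We obtain
\eqref{eq:approx} with $\beta+\sigma/(2d)$ in place of $\beta$, and the
claim follows by induction.

The same truncation in the first formula of \eqref{eq:series} now provides
$h_1\in\cR$ with $h-h_1=O(e^{-(\tau(h)+2)x})$. Let $\Lambda$ be a tame
operator with polynomial coefficients such that $\Lambda h_1=0$. By Cauchy's
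estimates,
\[
 \Lambda h=\Lambda(h-h_1)=O\bigl(e^{-(\tau(h)+1)x}\bigr)
\]
on the positive real axis. But $\Lambda h$ is entire of type at most
$\tau(h)$. By \eqref{eq:indicator}, it vanishes identically.
\end{proof}

\subsection{Local exponents}
An element $u\neq0$ of $\cN$ has a unique expansion
$\sum_at^a\gamma_a(\log t)$ with polynomials $\gamma_a$. Let $\ord u$ be the
least $a$ with $\gamma_a\neq0$; it is additive on products. Grouping the
exponents modulo $\Z$ gives $\cN=\bigoplus_{\theta\in\Q/\Z}\cN_\theta$. Let
$\partial$ be the derivation that differentiates each $\gamma_a$. It
commutes with $\DD$, and
\begin{equation}\label{eq:euler}
 \DD^n\bigl(t^a\gamma(\log t)\bigr)
 =t^{a-n}\bigl([a+\partial]_n\gamma\bigr)(\log t).
\end{equation}

\begin{lemma}\label{lem:indicial}
Let $g\in\cN$ be a nonconstant solution of \eqref{eq:RQ}, and let
$u\in\cN$ be a nonzero solution of the linearized equation
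\begin{equation}\label{eq:linearized}
 p(\DD)\bigl(R'(g)u\bigr)=Q'(g)u.
\end{equation}
Then $a=\ord R'(g)u$ and $a_1=\ord\DD R(g)$ satisfy $[a]_n=[a_1]_n$.
\end{lemma}

\begin{proof}
The derivative $g'$ also solves \eqref{eq:linearized}. Hence $U=R'(g)u$ and
$U_1=R'(g)g'$ satisfy $U_1\,p(\DD)U=U\,p(\DD)U_1$. If $\gamma,\gamma_1$ are
their lowest coefficients, \eqref{eq:euler} gives
$\gamma_1\,[a+\partial]_n\gamma=\gamma\,[a_1+\partial]_n\gamma_1$. Compare
the terms of degree $\deg\gamma+\deg\gamma_1$.
\end{proof}

\begin{lemma}\label{lem:nolog}
Every solution $g\in\cN_0$ of \eqref{eq:RQ} is holomorphic at $z_0$.
\end{lemma}

\begin{proof}
Call a nonzero term $t^a\gamma(\log t)$ singular if $a<0$ or $\gamma$ is
nonconstant. Suppose that the first singular term of $R(g)$ has exponent
$a\leq n-1$. On polynomials, the operator $[a+\partial]_n$ is invertible if
$a<0$, and is $\partial$ times an invertible operator if $0\leq a\leq n-1$.
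So \eqref{eq:euler} and \eqref{eq:RQ} give
\begin{equation}\label{eq:drop}
 \ord Q(g)=a-n<0.
\end{equation}

If the lowest term of $g$ is singular, with exponent $b\leq0$, then $a=db$.
Since $\ord Q(g)\geq(d-1)b\geq db$, this contradicts \eqref{eq:drop}. Thus
$g$ is a constant $\eta$ plus terms with positive exponents, and
$\ord Q(g)\geq0$.

Suppose that $u=\partial g\neq0$. Applying $\partial$ to \eqref{eq:RQ} shows
that $u$ solves \eqref{eq:linearized}. The number
$a=\ord R'(g)u=\ord\partial R(g)$ is the exponent of the first singular term
of $R(g)$. Put $b=\ord(R(g)-R(\eta))$, so that $a\geq b\geq1$.
Lemma~\ref{lem:indicial} gives $[a]_n=[b-1]_n$. On the nonnegative integers,
$[\,\cdot\,]_n$ vanishes up to $n-1$ and increases strictly from there on.
Hence $a\leq n-1$, and \eqref{eq:drop} is again a contradiction.
\end{proof}

\subsection{The Galois orbit}
Let $\Lambda\in\C(z)[\DD]$ be the monic operator of least order that
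annihilates $h$. It is a right factor of the operator in
Proposition~\ref{prop:tame}, so it is tame. Let $V$ be its solution space at
an ordinary point. Let $\cG\subset\mathrm{GL}(V)$ be its differential Galois
group over $\C(z)$, with identity component $\cG^0$. We need three
consequences of the Galois correspondence \cite[Chapters~1 and~2]{vdPS}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every element of the orbit $\cG h$ solves \eqref{eq:RQ}, because $\cG$
acts by differential field automorphisms.
\item The orbit spans $V$. Indeed, its span is $\cG$-invariant, so it is the
solution space of a right factor of $\Lambda$, and that factor
annihilates $h$.
\item $\cG h=\cG^0h$. Indeed, the fixed field of $\cG^0$ is a finite Galois
extension of $\C(z)$ with group $\cG/\cG^0$. A single-valued algebraic
function is rational, so the monodromy group maps onto $\cG/\cG^0$.
Monodromy fixes the entire function $h$.
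\end{enumerate}

\begin{proposition}\label{prop:entire}
Every element of $V$ is entire and of exponential type.
\end{proposition}

\begin{proof}
Fix $z_0$ and continue $V$ along a path towards $z_0$, so that
$V\subset\cN$. Let $\Xi$ lie in the Lie algebra of $\cG$, and write
\[
 \exp(s\Xi)h=\sum_{j\geq0}s^jh_j,\qquad h_0=h,\quad h_j\in V.
\]
We show by induction that $h_j\in\cN_0$. By (a), the sum solves
\eqref{eq:RQ} for every $s$. The coefficient of $s^j$, for $j\geq1$,
expresses
\[
 p(\DD)\bigl(R'(h)h_j\bigr)-Q'(h)h_j
\]
as a differential polynomial in $h_0,\dots,h_{j-1}$, which lies in $\cN_0$.
Since $h$ is holomorphic, the displayed linear operator preserves each
$\cN_\theta$. Hence the component $u$ of $h_j$ in $\cN_\theta$, for
$\theta\neq0$, solves \eqref{eq:linearized} with $g=h$. If $u\neq0$, then
$\ord R'(h)u$ is rational but not an integer. By Lemma~\ref{lem:indicial} it
is a root of
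\[
 [X]_n-[\ord F']_n,
\]
which is a monic polynomial with integer coefficients. This is impossible,
so $h_j\in\cN_0$.

Thus a neighbourhood of the identity in $\cG^0$ maps $h$ into the subspace
$V\cap\cN_0$. By the identity theorem, all of $\cG^0$ does. By (a), (c) and
Lemma~\ref{lem:nolog}, every element of $\cG h$ is holomorphic at $z_0$. By
(b), so is every element of $V$. As $z_0$ is arbitrary, all solutions of
$\Lambda$ are entire. Finally, Lemma~\ref{lem:growth}, applied to $R(g)$,
shows that each $g\in\cG h$ is of exponential type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
We use Halphen's theorem (see \cite{GUW}): if a monic operator in
$\C(z)[\DD]$ has coefficients bounded at infinity and all its solutions are
meromorphic, then it has a fundamental system of the form
$r_j(z)e^{\lambda_jz}$ with $r_j\in\C(z)$.

To check boundedness, take a basis $y_1,\dots,y_N$ of $V$. Let $W_j$ be the
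Wronskian of $y_1,\dots,y_j$, and $W_0=1$. Then
\[
 \Lambda=(\DD-u_N)\cdots(\DD-u_1),\qquad
 u_j=\frac{W_j'}{W_j}-\frac{W_{j-1}'}{W_{j-1}}.
\]
So the coefficients of $\Lambda$ are polynomials in the quotients
$W_j^{(i)}/W_j$. Each $W_j$ is entire of order at most one. By
\cite[Corollary~2]{Gundersen}, for every $\varepsilon>0$ these quotients are
$O(|z|^\varepsilon)$ when $|z|$ avoids a set of finite logarithmic measure.
The coefficients are rational, so they are bounded at infinity.

Halphen's theorem therefore applies. The functions $r_je^{\lambda_jz}$ are
entire by Proposition~\ref{prop:entire}, so the $r_j$ are polynomials. Since
$h\in V$, the theorem follows.
\end{proof}

\section{Solutions with poles}\label{sec:poles}

In this section $k$ is $\C$ or $\C(z)$, and $L\in k[\DD]$ is monic of any
order $n\geq1$. The function $f$ is transcendental meromorphic, and $f,Lf$
are algebraically dependent over $k$. Thus $\cF=k(f,Lf)$ is a function field
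in one variable over $k$. We write $t=z-z_0$, and ``almost all'' means all
but finitely many.

\subsection{Laurent families}
Let $\xi$ be a place of $\cF/k$ at which $f$ has a pole, of order $\mu$. By
Puiseux's theorem, $\xi$ is induced by an embedding of $\cF$ in $k'((1/v))$,
with $k'/k$ finite, under which
\begin{equation}\label{eq:puiseux}
 f=v^\mu,\qquad Lf=\sum_{j\geq0}a_jv^{\mu'-j}.
\end{equation}
Here $a_0\neq0$ unless $Lf=0$. Call $\xi$ \emph{active} if $Lf/f$ also has a
pole at $\xi$, that is, if $a_0\neq0$ and $\mu'>\mu$.

When $k=\C(z)$, the elements of $k'$ are algebraic functions. By
Eisenstein's theorem on algebraic series, all coefficients in the expansion
of a given element of $\cF$ are holomorphic outside one finite set. The
series \eqref{eq:puiseux} for the various $\xi$, together with their
conjugates, are all the roots of the minimal polynomial of $Lf$ over $k(f)$.
So at almost every pole $z_0$ of the function $f$, formula
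\eqref{eq:puiseux} holds as an identity of Puiseux series in $t$, for some
$\xi$, some branch of $k'$ at $z_0$, and some local root $v=f^{1/\mu}$. We
fix these choices and say that $z_0$ \emph{lies over} $\xi$. The expansion
of any given element of $\cF$ is then valid at almost all such points. When
$k=\C$, we have $k'=\C$ and there are no exceptional points.

Suppose that $z_0$ lies over $\xi$, is not exceptional, and is a pole of $f$
of order $m$. Then $Lf$ has a pole of order $m+n$. Hence $\xi$ is active and
\begin{equation}\label{eq:orders}
 m=e\mu,\qquad e=\frac{n}{\mu'-\mu}.
\end{equation}
The number $e$ is an integer, since it is the order at $z_0$ of a
uniformizer of $\xi$, which is a meromorphic function of $z$. In particular,
the hypothesis on poles in Theorem~\ref{thm:poles} provides an active place.

Fix an active place $\xi$. By the Riemann--Roch theorem there is $g\in\cF$
whose only pole is $\xi$, of some order $\omega\geq1$. We write $o(T)$ for a
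quantity that is $o(T(r,g))$ as $r\to\infty$ outside a set of finite
measure.

\begin{lemma}\label{lem:small}
The function $g$ has infinitely many poles, almost all of which lie over
$\xi$, and $m(r,g)=o(T)$. If a meromorphic function $u$ satisfies
$T(r,u)=o(T)$ and vanishes at almost all poles of $g$, then $u=0$.
\end{lemma}

\begin{proof}
Both $f$ and $Lf/f$ have a pole at $\xi$, so $g$ is integral over $k[f]$ and
over $k[Lf/f]$. By the first property, almost all poles of $g$ are poles of
$f$. Almost all of them lie over $\xi$ and have order $e\omega$, because the
expansions of $g$ at the other places contain no positive power of $v$. By
the second property,
\[
 m(r,g)=O\bigl(m(r,Lf/f)+\log r\bigr).
\]
Each of $f,g$ is algebraic over the field generated by $k$ and the other, so
their characteristics are comparable. The lemma on the logarithmic
derivative gives $m(r,g)=o(T)$. Consequently
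$T(r,g)\leq e\omega\overline N(r,g)+o(T)$, and $g$ has infinitely many
poles. If $u\neq0$ were as in the statement, the first main theorem would
give $\overline N(r,g)\leq T(r,u)+O(\log r)=o(T)$, a contradiction.
\end{proof}

Substitute $v=t^{-e}\sum_{j\geq0}v_jt^j$ in \eqref{eq:puiseux}, and expand
the $a_j$ and the coefficients of $L$ in Taylor series at $z_0$. The lowest
order gives
\begin{equation}\label{eq:leading}
 a_0v_0^{n/e}=[-m]_n.
\end{equation}
We enlarge $k'$ to contain the $n/e$ roots $v_0$. Using
$(\mu'/\mu)[-m]_n=[-m-1]_n$, we find at order $t^{j-m-n}$, for $j\geq1$,
\begin{equation}\label{eq:recursion}
 \chi(j)\,v_j=E_j(v_1,\dots,v_{j-1}),\qquad
 \chi(j)=[j-m]_n-[-m-1]_n.
\end{equation}
Here $E_j$ is a polynomial over $k'$, and each of its monomials
$v_{j_1}\cdots v_{j_l}$ has $j_1+\dots+j_l\leq j$. The polynomial $\chi$ is
the one that occurs for $L=\DD^n$ in \cite{Eremenko82,ELN}. It is monic with
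integer coefficients, so its rational roots are integers. Put $J=2m+n$. The
function $[a]_n$ vanishes at $0,\dots,n-1$, increases strictly for
$a\geq n-1$, and satisfies $[n-1-a]_n=(-1)^n[a]_n$. Hence
\begin{equation}\label{eq:roots}
 \{j\in\Q:j>0,\ \chi(j)=0\}=
 \begin{cases}\varnothing,&n\text{ odd},\\ \{J\},&n\text{ even}.\end{cases}
\end{equation}

For each root $v_0$, define a formal series
$\widehat v=t^{-e}\sum v_jt^j$ over $k'[c]$ by \eqref{eq:recursion}, except
that for even $n$ we put $v_J=c$. We call these series the
\emph{families}. In formal computations $\DD$ is $\partial/\partial t$, and
a function $a\in k'$ is represented by its Taylor series
$\sum a^{(i)}t^i/i!$. At almost every pole $z_0$ of $g$, the Laurent series
of $v$ is obtained from one family by evaluating at $z_0$, on the chosen
branch of $k'$, and giving $c$ a value $c(z_0)$. For odd $n$ we put
$c(z_0)=0$.

By induction, $\deg_cv_j\leq j/J$. In other words,
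\[
 \widehat v\in t^{-e}\cA,\qquad \cA=k'[[t,ct^J]].
\]
Since $t^e\widehat v$ is a unit of $\cA$, the function $g$ is represented by
a series $\widehat g\in t^{-e\omega}\cA$.

The \emph{leading part} of an element of $t^{-w}\cA$ is the sum of its terms
in $c^it^{iJ-w}$, $i\geq0$. It is obtained by treating $t$ and $ct^J$ as
independent variables in $\cA$ and setting the first equal to zero. Taking
leading parts therefore respects products, and commutes with $\DD$, which
raises $w$ by one. For even $n$, the series $\widehat v$ satisfies
\eqref{eq:puiseux} up to one term of order $t^{J-m-n}$ that does not involve
$c$. So its leading part $\gamma$ satisfies
\begin{equation}\label{eq:homogeneous}
 \DD^n\gamma^\mu=a_0\gamma^{\mu'},\qquad
 \gamma=t^{-e}(v_0+ct^J+\cdots)\in t^{-e}k'[[ct^J]],
\end{equation}
where $a_0$ is now a constant. The leading part of $\widehat g$ is a nonzero
constant multiple of $\gamma^\omega$.

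\subsection{A dimension count}
Call a meromorphic function $u$ \emph{admissible of weight} $w\geq1$ if it
has the following three properties: $m(r,u)=o(T)$; its poles other than
those of $g$ have counting function $o(T)$; and in each family it is
represented by a series in $t^{-w}\cA$. For example, $g^{(i)}$ is admissible
of weight $e\omega+i$. Let $s\leq n/e$ be the number of families that occur
at infinitely many poles.

\begin{lemma}\label{lem:count}
Admissible functions $u_1,\dots,u_l$ of weights $w_1,\dots,w_l$ are
algebraically dependent over $k$ in each of the following cases.
\begin{enumerate}
\item $l=3$.
\item $l=2$, and for each family some nonzero $\Omega\in k'[c]$ vanishes at
$(z_0,c(z_0))$ for almost all poles $z_0$ of that family.
\item $l=2$, $k=\C$, and $sw_1w_2<J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $Y_i$ the weight $w_i$. The polynomials $A\in k[Y_1,\dots,Y_l]$ of
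weight at most $\ell$ form a $k$-vector space of dimension
\[
 (1+o(1))\frac{\ell^{\,l}}{l!\,w_1\cdots w_l}\qquad(\ell\to\infty).
\]
For each of the $s$ families, substitute the series of the $u_i$ in $A$ and
discard the positive powers of $t$. The result lies in
\[
 \Bigl\{\sum_{j=0}^{\ell}b_jt^{j-\ell}:
 b_j\in k'[c],\ \deg b_j\leq j/J\Bigr\}.
\]
The field $k$ acts on this set through truncated multiplication by Taylor
series, and the substitution is $k$-linear. On the successive quotients of
the filtration by powers of $t$, this action is ordinary multiplication. So
the target has dimension $[k':k]\,\ell^2/(2J)+O(\ell)$ over $k$. In
case~(ii), we also reduce the $b_j$ modulo $\Omega$, which lowers the
dimension to $O(\ell)$.

In each case, for large $\ell$, some $A\neq0$ has zero image for all $s$
families. The function $u=A(u_1,\dots,u_l)$ then vanishes at almost all
poles of $g$. By admissibility, $N(r,u)=o(T)$ and $m(r,u)=o(T)$.
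Lemma~\ref{lem:small} gives $u=0$.
\end{proof}

\subsection{The homogeneous equation}
The next proposition is the only place where $n\neq2$ is needed.

\begin{proposition}\label{prop:homogeneous}
Let $n\geq4$ be even, and let $\gamma$ satisfy \eqref{eq:homogeneous} with
$\C$ in place of $k'$. Then $\C(\gamma,\gamma',\gamma'',\dots)$ has
transcendence degree at least three over $\C$.
\end{proposition}

\begin{proof}
Suppose that the degree is at most two. Write
$\Phi=\gamma^\mu=At^{-m}+Bct^{m+n}+\cdots$, where $AB\neq0$.

\smallskip
\noindent\emph{A first-order relation.}
As in \cite{ELN}, the homogeneous equation has the first integral
\[
 H=\frac12\sum_{i=1}^{n-1}(-1)^{i-1}\Phi^{(i)}\Phi^{(n-i)}
   -\frac{a_0\mu}{\mu+\mu'}\gamma^{\mu+\mu'}.
\]
Indeed, $H'=\Phi'(\Phi^{(n)}-a_0\gamma^{\mu'})=0$. Since
$H\in t^{-J}\C[[ct^J]]$, it equals its term of degree one in $c$:
\[
 H=ABc\sum_{i=1}^n(-1)^{i-1}[-m]_i\,[m+n]_{n-i}.
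\]
Every summand is negative, so our field contains $c$. Hence $\gamma$ and
$\gamma'$ are algebraically dependent over $\C(c)$. Take a polynomial
relation that is not divisible by $c-1$, and from now on put $c=1$.

The field $\C(\gamma,\gamma')$ is now the function field of a compact
Riemann surface $Y$. Differentiating the minimal relation shows that it is
stable under $\DD$. It therefore contains
\begin{equation}\label{eq:Delta}
 \Delta=(m+1)(\Phi')^2-m\Phi\Phi''=-mJ(J+1)AB\,t^{n-2}+\cdots\neq0.
\end{equation}
We shall show that $\Delta$ is holomorphic on $Y$ and vanishes at the poles
of $\gamma$. As $\gamma$ is nonconstant, this forces $\Delta=0$ and
contradicts \eqref{eq:Delta}.

\smallskip
\noindent\emph{Local analysis on $Y$.}
At a point of $Y$ with local parameter $u$, write
$\DD=u^{1-l}\epsilon(u)\,d/du$, with $l\in\Z$ and $\epsilon(0)\neq0$. If
$l\leq0$, then $\DD$ does not lower orders. Since $\mu'>\mu$, equation
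\eqref{eq:homogeneous} shows that $\gamma$ has no pole at this point. Then
neither has $\Delta$.

If $l\geq1$, put $y=\int_0^uu^{l-1}\,du/\epsilon(u)$. Then $\DD=d/dy$, and
functions on $Y$ are Laurent series in $y^{1/l}$. Suppose first that
$\gamma$ is regular at the point. Then $\Phi$ and $\Phi^{(n)}$ have no
negative exponents, so every nonintegral exponent of $\Phi$ exceeds $n$.
Thus $\Phi'$, $\Phi''$ and $\Delta$ are regular.

Suppose finally that $\gamma$ has a pole. By \eqref{eq:homogeneous}, its
lowest exponent in $y$ is $-e$. If there is a next exponent $j-e$, the
computation that gave \eqref{eq:recursion} yields $\chi(j)=0$. Since $j$ is
a positive rational number, \eqref{eq:roots} gives $j=J$. Hence
$\Phi=A_1y^{-m}+O(y^{m+n})$. The monomial $A_1y^{-m}$ makes $\Delta$ vanish,
so $\Delta=O(y^{n-2})$. As $n>2$, the function $\Delta$ has a zero at this
point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
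We may assume that $f$ is transcendental. Choose $\xi$ and $g$ as above.
Since $f$ is algebraic over $k(g)$, it suffices to show that $g$ and $g'$
are algebraically dependent over $k$. For this we verify the hypothesis of
Lemma~\ref{lem:count}(ii). If $n$ is odd, take $\Omega=c$.

Let $n\geq4$ be even, and suppose that the hypothesis fails for some family.
By Lemma~\ref{lem:count}(i), $A(g,g',g'')=0$ for a nonzero polynomial $A$
over $k$. Each coefficient of the formal series
$A(\widehat g,\widehat g',\widehat g'')$ is an element of $k'[c]$ that
vanishes at $(z_0,c(z_0))$ for almost all poles of the family. So this
series is zero.

Let $A_0$ be the part of $A$ of highest weight. Taking leading parts shows
that the leading part of $\widehat g$ satisfies the equation $A_0=0$, in
which the elements of $k'$ are constants. This equation has order at most
two. Hence $\gamma^\omega$ and its derivatives generate a field of
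transcendence degree at most two over $\overline{k'}$, and the same is true
of $\gamma$. The field $\overline{k'}$ is isomorphic to $\C$, so this
contradicts Proposition~\ref{prop:homogeneous}.
\end{proof}

\section{Order two and the classification}\label{sec:classification}

Now let $k=\C$, and let $X$ be the compact Riemann surface of
$\cF=\C(f,Lf)$. The solution defines a nonconstant holomorphic map
$\phi:\C\to X$. By Picard's theorems, $X$ has genus at most one. In genus
one $\phi$ is surjective, and in genus zero it omits at most two points.

\begin{proposition}\label{prop:two}
If $n=2$, $f$ has a pole, and $f\notin\W$, then alternative
\textup{(iii)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
The constant term of $L$ does not affect $\cF$, so take $L=\DD^2+b\DD$. By
the Briot--Bouquet theorem, $f$ and $f'$ are algebraically independent.
Hence
\begin{equation}\label{eq:independent}
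 g,g'\text{ are algebraically independent for every nonconstant }g\in\cF.
\end{equation}
Let $\xi$ be an active place. By \eqref{eq:orders}, $e\in\{1,2\}$.

\smallskip
\noindent\emph{The genus is zero.}
Otherwise, choose $g,g_1\in\cF$ with poles only at $\xi$, of orders two and
three, such that $g_1^2=(g-e_1)(g-e_2)(g-e_3)$ with distinct $e_i$. The
differential $dg/g_1$ is holomorphic on $X$, so $u=g'/g_1$ is entire. The
identity
\[
 u^2=\frac1{e_2-e_3}\cdot\frac{g'}{g-e_1}
 \Bigl(\frac{g'}{g-e_2}-\frac{g'}{g-e_3}\Bigr)
\]
gives $T(r,u)=o(T)$. In each family, $u$ is represented in $t^{e-1}\cA$, so
its constant term does not depend on $c$. Thus some nonzero polynomial in
$u$ vanishes at all poles of $g$. By Lemma~\ref{lem:small}, $u$ is constant,
contrary to \eqref{eq:independent}.

\smallskip
\noindent\emph{The poles of $f$ on $X$ are simple.}
Choose $g$ with a simple pole at $\xi$ and no other pole. Then $f=R(g)$ and
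$Lf=S(g)$ with $R,S$ rational. The weights of $g$ and $g'$ are $e$ and
$e+1$. By \eqref{eq:independent} and Lemma~\ref{lem:count}(iii),
\[
 2e\mu+2=J\leq se(e+1)\leq2(e+1).
\]
Hence $\mu=1$ and $s=2/e$. This holds at every active place.

If $\overline N(r,1/(g-\eta))=o(T)$ for some $\eta\in\C$, then $g'/(g-\eta)$
is admissible of weight one. Since $se=2<J$, Lemma~\ref{lem:count}(iii)
would make it algebraically dependent with $g$. So
\begin{equation}\label{eq:novalue}
 \overline N\bigl(r,1/(g-\eta)\bigr)\neq o(T)\qquad(\eta\in\C).
\end{equation}
In particular, $g$ takes every value infinitely often. The functions $f$ and
$Lf$ have the same poles in $\C$, so $R$ and $S$ have the same poles on the
sphere. All of these are active places, hence simple poles of $R$.

\smallskip
\noindent\emph{The degree of $R$ is one.}
Otherwise $R$ has a critical point $\eta$, and both $\eta$ and $R(\eta)$ are
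finite. Let $R-R(\eta)$ and $S$ have orders $\nu\geq2$ and $\nu'$ at $\eta$.
At an $\eta$-point of $g$, write $g=\eta+t^j\sum_{i\geq0}g_it^i$ with
$g_0\neq0$, and put $l=\nu j$. The lowest order of $LR(g)=S(g)$ gives
$\nu'j=l-2$. This determines $j$ and leaves finitely many choices for $g_0$.
For $i\geq1$, the coefficient of $g_i$ at order $t^{l-2+i}$ is a nonzero
multiple of
\[
 [l+i]_2-\frac{\nu'}{\nu}[l]_2=[l+i]_2-[l-1]_2>0.
\]
So $g$ has only finitely many Taylor series at its $\eta$-points.

These infinitely many points therefore fill finitely many cosets of the
period group of $g$. Since $g\notin\W$, this group is infinite cyclic, and
$\overline N(r,1/(g-\eta))=O(r)$. Moreover $g(z)=\widetilde g(e^{az})$,
where $\widetilde g$ is meromorphic on $\C^*$ and not rational. The function
$\widetilde g$ takes some value infinitely often, so $T(r,g)/r\to\infty$.
This contradicts \eqref{eq:novalue}.

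\smallskip
\noindent\emph{The polynomial equation.}
We may now take $g=f$. Then $m=e$ and $f''+bf'=S(f)$, where $S$ is a
polynomial of degree $1+2/m$. These equations are solved in \cite{CNW}; we
include the short argument needed here. If $b=0$, the energy integral
contradicts \eqref{eq:independent}. So $b=-(2m+1)\alpha$ with $\alpha\neq0$.
Put $y=e^{\alpha z}$ and, locally, $f=c+\lambda y^mG(y)$. We have
\begin{equation}\label{eq:substitution}
 (\DD-m\alpha)(\DD-(m+1)\alpha)\bigl(y^mG(y)\bigr)=\alpha^2y^{m+2}G''(y).
\end{equation}
Choose the constant $c$ so that $S'(c)=-6\alpha^2$ if $m=2$, and $S''(c)=0$
if $m=1$. For a suitable $\lambda\neq0$, the equation becomes
\begin{align*}
 G''&=6G^2+B(y),& B&=k_0y^{-4} &&(m=2),\\
 G''&=2G^3+A(y)G+B(y),& A&=k_1y^{-2},\quad B=k_0y^{-3} &&(m=1).
\end{align*}
Substitute a Laurent series at a pole $y_0\neq0$. For $m=2$, the order
$(y-y_0)^2$ gives $B''(y_0)=0$, so $k_0=0$. For $m=1$ and residue
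$\epsilon=\pm1$, the order $y-y_0$ gives
$\frac12A''(y_0)+\epsilon B'(y_0)=0$, that is, $k_1=\epsilon k_0$. Both
residues occur because $s=2$, so $k_0=k_1=0$.

Thus $G''=6G^2$ or $G''=2G^3$, and $G$ extends to an elliptic or rational
function. If $G$ were rational, $f$ would lie in $\W$. Absorbing $\lambda$
into $G$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is transcendental. If it has a pole, apply
Proposition~\ref{prop:two} when $n=2$. When $n\neq2$, apply
Theorem~\ref{thm:poles} and the Briot--Bouquet theorem.

If $f$ is entire, we use the reduction of \cite{Marques,ENZ}. The map $\phi$
omits the poles of $f$ and $Lf$ on $X$. So $X$ is a sphere, and there are
one or two such points. If there is one, then $f=R(h)$ and $Lf=S(h)$ with
polynomials $R,S$ and $h$ entire, and Theorem~\ref{thm:composition} gives
(ii). If there are two, then $f$ is a Laurent polynomial in a zero-free
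entire function $h$. By Lemma~\ref{lem:growth}, $T(r,h)=O(r)$. Hence
$h=e^{az+b}$, and (ii) holds again.
\end{proof}

\section{Proof of the corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
If $f$ has infinitely many poles, Theorem~\ref{thm:poles} gives a
first-order algebraic differential equation over $\C(z)$. By Gol'dberg's
theorem \cite{Goldberg}, meromorphic solutions of such equations have finite
order. Otherwise $qf$ is entire for some polynomial $q\neq0$. If $qf$ is
transcendental, apply Lemma~\ref{lem:growth} to it and to the operator
$q\circ L\circ q^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mahler}]
Suppose that $f$ and $p(\DD)f$ are dependent. By the two-point theorem of
\cite{Marques}, a function $f$ with $f,f'$ algebraically dependent is
rational if it has algebraic Laurent coefficients at one algebraic point and
an algebraic or infinite value at another. So $f\notin\W$.

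In the other two cases of Theorem~\ref{thm:main}, we find a differential
polynomial in $f$ with algebraic coefficients that equals $Ce^{\lambda z}$,
where $C\neq0$ and $\lambda\neq0$ is algebraic. Its values at the two points
are algebraic, which contradicts the Hermite--Lindemann theorem. We use that
the linear relations among series with algebraic coefficients are spanned by
relations with algebraic coefficients.

In case (ii), the minimal monic constant-coefficient operator annihilating
$f$ therefore has algebraic coefficients. It has a root $\lambda\neq0$,
since $f$ is transcendental. Removing one factor $\DD-\lambda$ gives an
operator that maps $f$ to $Ce^{\lambda z}$ with $C\neq0$.

In case (iii), $f$ and $f'$ are algebraically independent. So the relation
$f''+bf'=S(f)$ is unique, and its coefficients are algebraic. By
\eqref{eq:substitution}, $\alpha$, $c$ and $\kappa$ are algebraic. With
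$u=f-c$, the energy integral of $G$ reads
\[
 \alpha^{-2}(u'-m\alpha u)^2-\frac{m\kappa}{m+1}u^{2+2/m}
 =Ce^{(2m+2)\alpha z}.
\]
Here $C\neq0$, because $G$ is not rational.
\end{proof}

\section{Scope and sharpness}\label{sec:scope}

\subsection{The three alternatives}
Every $f\in\W$ is algebraically dependent with $Lf$, for every
constant-coefficient $L$. By \eqref{eq:substitution}, every function in
Theorem~\ref{thm:main}(iii) makes $Lf$ a polynomial in $f$. Such a function
has infinite order, since the number of its poles in $|z|\leq r$ grows
exponentially.

For alternative (ii), let $h$ be any exponential polynomial whose
frequencies are linearly independent over $\Q$. Then $h$ and $h^2$ have no
common frequency. Hermite interpolation gives $L=p(\DD)$ with $Lh=h$ and
$Lh^2=0$. So $f=h^2+h$ solves the irreducible equation $(Lf)^2+Lf=f$. This
extends the example in \cite[Section~8.2]{Marques}. It shows that any number
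of frequencies can occur, with polynomial coefficients of any degree.

\subsection{The operator $\DD^n$}
Here is how Eremenko's conjecture follows. For $L=\DD^n$, alternative (iii)
cannot occur. By the proof of Theorem~\ref{thm:main}, a solution outside
$\W$ is $f=R(h)$, where $h$ is a transcendental exponential polynomial,
$(\DD^n-a)R(h)=Q(h)$, and $\deg Q<d=\deg R$. For $d=1$ this is an equation
$f^{(n)}=af+b$.

Suppose that $d\geq2$, and let $K$ be the convex hull of $0$ and the
frequencies of $h$. The terms of $h^d$ with frequency outside $(d-1)K$ are
annihilated by $\DD^n-a$. Such terms exist, so $a\neq0$. They have constant
coefficients, and their frequencies lie on the circle $|\zeta|^n=|a|$. If an
edge of $K$ lay on a line missing $0$, the $d$th power of the corresponding
part of $h$ would be a sum of exactly two exponentials. This is impossible,
as such a sum has simple zeros. So $K$ is $[0,\lambda]$ or
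$[-\lambda,\lambda]$.

A frequency $\theta\lambda$ with $\theta\in(0,1)$ maximal would give $h^d$
the frequency $(d-1+\theta)\lambda$, which is off the circle. The same
applies at the other end. Hence $h=Ae^{\lambda z}+Be^{-\lambda z}+C(z)$ with
$C$ a polynomial. The coefficient of $e^{(d-1)\lambda z}$ shows that
$((\DD+(d-1)\lambda)^n-(d\lambda)^n)C$ is constant. Thus $C$ is constant and
$f\in\W$, a contradiction.

\section{An obstruction and two questions}\label{sec:further}

\subsection{Two operators}
One might expect the entire solutions of $P(L_1f,L_2f)=0$ to be exponential
polynomials whenever $L_1$ and $L_2$ are coprime constant-coefficient
operators. This is false.

\begin{example}\label{ex:two}
The entire function
\[
 h(z)=\sum_{j\geq1}\frac{z^j}{\frac12\cdot\frac32\cdots(j-\frac12)}
     =\sqrt{\pi z}\,e^z\operatorname{erf}\sqrt z
\]
satisfies $zh'=(z+\frac12)h+z$. No polynomial solves this equation, so no
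exponential polynomial does. The equation gives
\[
 (\DD-2)h^2=\frac{h^2}z+2h,\qquad
 (\DD-2)\frac{h^2}z=\frac{2h}z=4(h'-h-1).
\]
Therefore $(\DD-2)^2(h^2+1)=(6\DD-8)h$. Put
\[
 f=\tfrac1{16}\bigl((16-6\DD)(h^2+1)+36h\bigr).
\]
Since $(16-6\DD)(6\DD-8)+36(\DD-2)^2=16$, we obtain $(\DD-2)^2f=h$ and
$(6\DD-8)f=h^2+1$. Thus $f$ is an entire solution of
\[
 6f'-8f=(f''-4f'+4f)^2+1,
\]
and it is not an exponential polynomial.
\end{example}

This $h$ is annihilated by a tame operator, but its Galois conjugates
$h+s\sqrt z\,e^z$ are branched at the origin. So the restriction on
exponents in Lemma~\ref{lem:indicial} is essential to
Theorem~\ref{thm:composition}.

\subsection{Nonautonomous equations}
Theorem~\ref{thm:poles} needs its hypothesis on poles. The Airy function
satisfies $f'''-zf'=f$, but no first-order algebraic equation over $\C(z)$.
For entire solutions of $P(z,f,Lf)=0$ we have proved only that the order is
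finite. Must they satisfy a linear differential equation over $\C(z)$? We
also leave open the nonautonomous analogue of Proposition~\ref{prop:two},
which would have to include the first two Painlev\'e equations.

\begin{thebibliography}{99}

\bibitem{AZ}
M.~J. Ablowitz and A. Zeppetella,
Explicit solutions of Fisher's equation for a special wave speed,
\emph{Bull. Math. Biol.} \textbf{41} (1979), 835--840.

\bibitem{Boas}
R.~P. Boas, Jr., \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BB}
C. Briot and J.-C. Bouquet,
Int\'egration des \'equations diff\'erentielles au moyen des fonctions
elliptiques, \emph{J. \'Ecole Imp\'er. Polytech.} \textbf{21} (1856),
199--254.

\bibitem{CNWong}
R. Conte, T.~W. Ng, and K.~K. Wong,
Exact meromorphic stationary solutions of the real cubic Swift--Hohenberg
equation, arXiv:1202.3579.

\bibitem{CNW}
R. Conte, T.~W. Ng, and C.~F. Wu,
Hayman's classical conjecture on some nonlinear second-order algebraic ODEs,
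\emph{Complex Var. Elliptic Equ.} \textbf{60} (2015), 1539--1552.

\bibitem{CNWsurvey}
R. Conte, T.~W. Ng, and C.~F. Wu,
Singularity methods for meromorphic solutions of differential equations,
arXiv:1806.03177.

\bibitem{DK}
M.~V. Demina and N.~A. Kudryashov,
From Laurent series to exact meromorphic solutions: the Kawahara equation,
arXiv:1112.5266.

\bibitem{Eremenko82}
A.~E. Eremenko,
Meromorphic solutions of equations of Briot--Bouquet type,
\emph{Teor. Funktsii Funktsional. Anal. i Prilozhen.} \textbf{38} (1982),
48--56.

\bibitem{EremenkoKS}
A.~E. Eremenko,
Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation,
\emph{J. Math. Phys. Anal. Geom.} \textbf{2} (2006), 278--286.

\bibitem{ELN}
A.~E. Eremenko, L.~W. Liao, and T.~W. Ng,
Meromorphic solutions of higher order Briot--Bouquet differential equations,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{146} (2009), 197--206.

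\bibitem{ENZ}
A.~E. Eremenko, T.~W. Ng, and T. Zhang,
Entire solutions of higher order Briot--Bouquet equations,
arXiv:2610.20438.

\bibitem{GUW}
F. Gesztesy, K. Unterkofler, and R. Weikard,
On a theorem of Halphen and its application to integrable systems,
\emph{J. Math. Anal. Appl.} \textbf{251} (2000), 504--526.

\bibitem{Goldberg}
A.~A. Gol'dberg,
On single-valued solutions of first-order differential equations,
\emph{Ukrain. Mat. Zh.} \textbf{8} (1956), 254--261.

\bibitem{Gundersen}
G.~G. Gundersen,
Estimates for the logarithmic derivative of a meromorphic function, plus
similar estimates, \emph{J. London Math. Soc. (2)} \textbf{37} (1988),
88--104.

\bibitem{Hayman74}
W.~K. Hayman,
The local growth of power series: a survey of the Wiman--Valiron method,
\emph{Canad. Math. Bull.} \textbf{17} (1974), 317--358.

\bibitem{Hayman96}
W.~K. Hayman,
The growth of solutions of algebraic differential equations,
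\emph{Rend. Lincei Mat. Appl.} \textbf{7} (1996), 67--73.

\bibitem{Laine}
I. Laine, \emph{Nevanlinna Theory and Complex Differential Equations},
de Gruyter, Berlin, 1993.

\bibitem{Mahler}
K. Mahler, Some suggestions for further research,
\emph{Bull. Austral. Math. Soc.} \textbf{29} (1984), 101--108.

\bibitem{Marques}
D. Marques,
Eremenko's conjecture on higher-order Briot--Bouquet equations,
arXiv:2610.19243.

\bibitem{MC}
M. Musette and R. Conte,
Analytic solitary waves of nonintegrable equations,
\emph{Physica D} \textbf{181} (2003), 70--79.

\bibitem{Nishioka}
K. Nishioka,
A note on the transcendency of Painlev\'e's first transcendent,
\emph{Nagoya Math. J.} \textbf{109} (1988), 63--67.

\bibitem{Picard}
\'E. Picard,
Sur une propri\'et\'e des fonctions uniformes d'une variable et sur une
classe d'\'equations diff\'erentielles,
\emph{C. R. Acad. Sci. Paris} \textbf{91} (1880), 1058--1061.

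\bibitem{vdPS}
M. van der Put and M.~F. Singer,
\emph{Galois Theory of Linear Differential Equations},
Springer, Berlin, 2003.

\bibitem{Zhang}
Y. Zhang,
On non-oscillatory solutions of the generalized Hill equation,
arXiv:2609.24008.

\end{thebibliography}
\end{document}
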